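\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\A{\mathbb A}
\def\G{\mathbb G}
\def\P{\mathbb P}
\def\M{\mathcal M}
\def\IH{\mathit{IH}}
\def\IC{\mathit{IC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Inverse limits of quiver moduli and the cohomology of arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blume and Hille realised $\overline{M}_{0,n}$ and $\overline{L}_n$ as inverse
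limits of moduli spaces of quiver representations and asked what other quivers
give. We prove a dichotomy for all connected acyclic quivers. For Dynkin quivers,
Euclidean quivers and quivers with two vertices the limit of the fine moduli spaces
is smooth over $\Z$ with algebraic cohomology. For each of the remaining quivers the
cohomology of every smooth projective variety over $\Q$ occurs in the intersection
cohomology of the main component of such a limit, and hence in every resolution of
this component. The same holds for Kapranov's Chow quotients of the Grassmannians
$G(3,n)$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper is about the spaces that dominate all moduli spaces $\M^\theta(Q,d)$
of representations of an acyclic quiver $Q$ with a fixed dimension vector $d$.
Two kinds of quivers play a particular role, the quivers $S_n$ of $n$ points in the
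plane, with dimension $3$ at $p$ and $1$ at each $q_i$, and the quiver $K$ with
varying dimension vector:
\[
S_n\colon\quad q_i\longrightarrow p\quad(i=1,\ldots,n)
\qquad\qquad\qquad
K\colon\quad a\rightrightarrows b\longleftarrow c
\]

Let $d$ be an indivisible Schur root. For generic $\theta$ the space
$\M^\theta(Q,d)$ is smooth and projective over $\Z$, and its cohomology is spanned
by algebraic classes \cite{KW95}. The inverse limit
\[
L(Q,d)=\varprojlim_\theta\,\M^\theta(Q,d)
\]
removes the dependence on $\theta$. For two series of bipartite quivers Blume and
Hille \cite{BH21} identified it with the Grothendieck-Knudsen space
$\overline{M}_{0,n}$ and the Losev-Manin space $\overline{L}_n$. These are again
smooth over $\Z$ with algebraic cohomology. They asked which varieties arise from
other quivers.

In general the limit is singular and reducible. The natural replacement for
$\overline{M}_{0,n}$ is therefore a smooth variety that maps onto the main component
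$\Gamma(Q,d)$ of $L(Q,d)_\Q$. We show that for almost every quiver such a variety
is forced to have arbitrary cohomology (see theorem \ref{thm:wild}):

\medskip\noindent
{\bf Theorem.} {\it Let $Q$ be a wild acyclic quiver with at least three vertices
and $Y$ a smooth projective variety over $\Q$. There are an indivisible Schur root
$d$ and an integer $c$ such that, for all $k$, the group $H^k(Y)(-c)$ is a
subquotient of $\IH^{k+2c}(\Gamma(Q,d))$, and of $H^{k+2c}(X)$ for every smooth
projective variety $X$ that maps onto $\Gamma(Q,d)$. This holds for Galois
representations and for Hodge structures.}

\medskip

It is enough that $X$ dominates, in a compatible way, the moduli spaces for certain
weights on one line. So the phenomenon occurs already for a single chain of wall
crossings. The hypothesis on $Q$ cannot be weakened, and we obtain a classification
(see theorem \ref{thm:dichotomy}):

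\medskip\noindent
{\bf Theorem.} {\it For a connected acyclic quiver $Q$ the following are equivalent,
where $d$ runs through the indivisible Schur roots.
\begin{enumerate}[\rm(a)]
\item $Q$ is Dynkin, is Euclidean or has two vertices.
\item Every $L(Q,d)$ is smooth over $\Z$.
\item Every $\Gamma(Q,d)$ is an image of the generic fibre of a smooth projective
$\Z$-scheme.
\item Every $\Gamma(Q,d)$ has intersection cohomology of Tate type.
\end{enumerate}}

The quivers $S_n$ are the direct analogues in rank three of the quivers that give
$\overline{M}_{0,n}$. Kapranov's Chow quotient \cite{Ka93} maps onto $\Gamma(S_n)$,
so theorem \ref{thm:plane} gives:

\medskip\noindent
{\bf Theorem.} {\it The cohomology of any smooth projective variety over $\Q$ is,
up to a Tate twist, a subquotient of the intersection cohomology of the Chow quotient
of $G(3,n)$ for all large $n$.}

\medskip

The proofs use that intersection cohomology can only grow when we pass from a variety
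to one that maps onto it, or from a suitable component of the fixed locus of a torus
to the ambient variety. We connect $Y$ to $\Gamma(Q,d)$ by a chain of such moves:

\noindent
\ -- Projection from one of the $n$ points maps $\Gamma(S_n)$ to moduli spaces of
pointed curves. We write the equations of $Y$ as the vanishing of cross-ratios
$f_\tau$. One more point factors $f_\tau$ into two cross-ratios $u_\tau v_\tau$, and
this turns the zero locus into a fixed locus (theorem \ref{thm:plane}).

\noindent
\ -- After enlarging the quiver, weights moving on a straight line induce weights of
$S_n$ that visit all chambers (proposition \ref{prop:line}).

\noindent
\ -- A line of weights of the enlarged quiver is reproduced in a covering of $K$ by
gluing long, overlapping representations (proposition \ref{prop:K}).

\noindent
\ -- Every wild quiver with at least three vertices is reduced to $K$
(theorem \ref{thm:wild}).

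\medskip

Universality of point configurations goes back to von Staudt and Mn\"ev \cite{Mn88}.
Lafforgue \cite{La03}, Keel and Tevelev \cite{KT06}, and Hacking, Keel and Tevelev
\cite{HKT06} applied it to the strata of Kapranov's space and its relatives, and
Belkale and Brosnan \cite{BB03} applied it to motives. That the inverse limit and the
Chow quotient of point configurations differ is the subject of \cite{IL}. A
complicated stratum need not be visible in the cohomology of the ambient space, as
the matroid strata of the Grassmannian show. Our first step supplies this missing
link, with the classical von Staudt constructions as input.

Reineke \cite{Re13} proved that every projective variety is a quiver Grassmannian,
and Ringel \cite{Ri18} that any fixed wild quiver suffices. There the variety is
encoded in a chosen representation. Here only a dimension vector is chosen. The second
and third steps above deal with this and are the main new constructions. They rely on
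Weist's description of fixed loci by coverings \cite{We13} and on the gluing of
exceptional representations as in \cite{Ri76}, \cite{DW11}. The behaviour of
intersection cohomology under torus actions is due to Kirwan \cite{Kir88} and Braden
\cite{Br03}.

Our answer to the question of Blume and Hille is on the level of cohomology. We do not
determine the isomorphism types of the limits or their other components.

\bigskip

{\it Outline of the paper.}
Section \ref{sec:limits} introduces the main component, treats the quivers in (a) and
collects the facts on intersection cohomology. Section \ref{sec:operations} compares
moduli spaces under covering, gluing and contraction. Section \ref{sec:plane} treats
the quivers $S_n$, and section \ref{sec:wild} passes from $S_n$ to arbitrary wild
quivers.

\bigskip

{\it Notations and conventions.}
Quivers are acyclic and, apart from coverings, finite. A quiver is wild if it is
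connected and neither Dynkin nor Euclidean. The Euler form is denoted
$\langle\cdot,\cdot\rangle$ and the standard basis of $\Q^{Q_0}$ is $(e_q)_q$. For a
weight $\theta$ and a representation $V$ we write $\theta(V)=\sum_q\theta_q\dim V_q$.
Signs are as in \cite{BH21}: $V$ is $\theta$-semistable if $\theta(V)=0$ and
$\theta(U)\leq0$ for all subrepresentations $U$. Subrepresentations are taken over an
algebraic closure. A variety is an integral separated scheme of finite type over $\Q$.
Except for $L(Q,d)$, moduli spaces are taken over $\Q$ unless we mention $\Z$.

\section{Inverse limits and intersection cohomology}\label{sec:limits}

\subsection{The main component of the inverse limit}

Let $H(Q,d)=\{\theta\in\Q^{Q_0}\mid\theta(d)=0\}$ and let $C(Q,d)\subseteq H(Q,d)$ be
the cone of weights for which semistable representations exist.

\begin{defi}
The dimension vector $d$ is a {\it Schur root} if stable representations exist for
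some weight. A weight $\theta\in C(Q,d)$ is {\it generic} if all $\theta$-semistable
representations are stable. A weight $\theta\in H(Q,d)$ is {\it coprime} to $d$ if
$\theta(e)\neq0$ for all dimension vectors $e\leq d$ other than $0$ and $d$.
\end{defi}

We use the following facts from \cite{Ki94} and \cite[section 1]{BH21}. The moduli
space $\M^\theta(Q,d)$ is normal and projective over $\Z$. Its stable locus is smooth
over $\Z$ with geometrically irreducible fibres of dimension $1-\langle d,d\rangle$,
and the tangent space of a fibre at $V$ is $\Ext^1(V,V)$. Let $d$ be an indivisible
Schur root. Then $C(Q,d)$ is full-dimensional and is the support of a finite fan that
does not depend on the base field. Stable representations exist exactly for the
interior weights of $C(Q,d)$. The interiors of the maximal cones, the chambers, consist
of generic weights. If $\tau$ lies in the closure of the chamber of $\theta$, there is
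a morphism $\M^\theta(Q,d)\to\M^\tau(Q,d)$, which is an isomorphism over the stable
locus.

\begin{defi}
Let $\Theta$ be a nonempty finite set of weights for each of which stable
representations exist. The representations stable for all $\theta\in\Theta$ form a
smooth variety $U_\Theta$, which is open in each $\M^\theta(Q,d)$. We define
\[
\Gamma_\Theta(Q,d)=\overline{U_\Theta}\;\subseteq\;
\prod_{\theta\in\Theta}\M^\theta(Q,d).
\]
If $d$ is an indivisible Schur root and $\Theta$ consists of one weight from each
chamber, we write $\Gamma(Q,d)$ and call this variety the {\it main component}.
\end{defi}

\begin{rem}\label{rem:Gamma}
Let $d$ be an indivisible Schur root.\\
(1) The subset $U_\Theta$ is open in $\Gamma_\Theta(Q,d)$, being the graph of a
morphism on an open subset of one factor. For $\Theta$ representing all chambers it is
also open in $L(Q,d)_\Q$, because the chambers are connected through interior walls.
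So $\Gamma(Q,d)$ is an irreducible component of $L(Q,d)_\Q$.\\
(2) The variety $\Gamma(Q,d)$ maps onto $\M^\tau(Q,d)$ for all $\tau\in C(Q,d)$ and
onto every $\Gamma_\Theta(Q,d)$.\\
(3) For a small general $v\in H(Q,d)$ the weights in $\Theta+v$ are generic, and
$\Gamma_{\Theta+v}(Q,d)$ maps onto $\Gamma_\Theta(Q,d)$.
\end{rem}

\begin{prop}\label{prop:tame}
Let $Q$ be Dynkin, Euclidean or connected with two vertices, and let $d$ be an
indivisible Schur root. Then $L(Q,d)\cong\M^\theta(Q,d)$ over $\Z$ for generic
$\theta$.
\end{prop}
\begin{proof}
For two vertices $H(Q,d)$ is a line, and the inverse system reduces to
$\M^\theta(Q,d)\to\Spec\Z$. In the other cases $1-\langle d,d\rangle\leq1$. Let $\tau$
be an interior weight of $C(Q,d)$ in the closure of the chamber of $\theta$. The
geometric fibres of $\M^\theta(Q,d)$ over $\Z$ are points or irreducible curves, and
$\M^\theta(Q,d)\to\M^\tau(Q,d)$ is injective on a dense open subset of each of them.
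This morphism is therefore finite and birational with normal target, hence an
isomorphism. So the moduli spaces for all interior weights are identified with one
integral scheme. The remaining compatibilities in the inverse system hold on a dense
open subset of this scheme, and thus everywhere.
\end{proof}

\subsection{Surjective morphisms and fixed loci}

For a projective variety $X$ let $\IC_X$ be the intersection complex, normalised to be
the constant sheaf in degree $0$ on the smooth locus. We write $\IH^k(X)$ both for the
$\ell$-adic intersection cohomology of $X_{\overline{\Q}}$ with its Galois action and
for the rational intersection cohomology of $X(\C)$ with its Hodge structure
\cite{BBD82}, \cite{Sa90}. The field of coefficients is denoted $\Lambda$.

\begin{defi}
For projective varieties $Y,X$ we write $Y\preceq X$ if there is an integer $c\geq0$
such that, in both theories, $\IH^k(Y)(-c)$ is a subquotient of $\IH^{k+2c}(X)$ for
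all $k$.
\end{defi}

This relation is transitive. We call a complex semisimple if, over $\overline{\Q}$ or
$\C$, it is a direct sum of shifted simple perverse sheaves.

\begin{lemma}\label{lemma:support}
Let $\mathcal K$ be a semisimple complex (of $\ell$-adic sheaves or of mixed Hodge
modules) on a projective $\Q$-scheme $F$, and let $Z$ be an irreducible component of
$F$. Assume that $\mathcal H^{2c}(\mathcal K)$ contains $\Lambda(-c)$ over a dense open
subset of $Z$. Then $\IH^k(Z)(-c)$ is a subquotient of $H^{k+2c}(F,\mathcal K)$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the perverse cohomology of $\mathcal K$ in degree $2c+\dim Z$. The
decomposition of $\mathcal P$ by supports is canonical. The summand with support $Z$ is
the intermediate extension of $\mathcal H^{2c}(\mathcal K)[\dim Z]$ from a small open
subset, so it contains $\IC_Z(-c)[\dim Z]$. This inclusion splits geometrically and is
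therefore injective on cohomology. By semisimplicity the perverse spectral sequence of
$\mathcal K$ degenerates.
\end{proof}

\begin{prop}\label{prop:IH}
Let $X$ be a projective variety.\\
{\rm(a)} If $X$ maps onto a projective variety $Y$, then $Y\preceq X$ with $c=0$.\\
{\rm(b)} If $\G_m$ acts on $X$ and $Z$ is an irreducible component of the fixed locus
that meets the smooth locus of $X$, then $Z\preceq X$.
\end{prop}
\begin{proof}
(a) Let $f$ be the morphism. The complex $Rf_*\IC_X$ is semisimple by the decomposition
theorem, and its sheaf $\mathcal H^0$ contains the constant sheaf. Apply lemma
\ref{lemma:support}.

(b) Normalisation changes neither the intersection cohomology nor the given smooth open
subset, so by (a) we can assume that $X$ is normal. Then the action is linear for some
projective embedding. For a connected component $F$ of the fixed locus let
$g\colon F^+\to X$ be the inclusion of the attracting set and $\pi\colon F^+\to F$ the
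limit map. By Braden's theorem \cite{Br03} the complex
$\mathcal K_F=R\pi_!\,g^*\IC_X$ is pure of weight $0$ and semisimple. Hence
$H^k_c(F^+,\IC_X)=H^k(F,\mathcal K_F)$ is pure of weight $k$. The sets $F^+$ are the
successive differences of a filtration of $X$ by closed subsets. By purity the
associated spectral sequence degenerates (cf.\ \cite{Kir88}), so $H^k(F,\mathcal K_F)$
is a subquotient of $\IH^k(X)$.

Now let $F\supseteq Z$. The singular locus of $X$ is closed and invariant, so points
attracted to smooth points are smooth. Over a dense open subset of $Z$ the morphism
$\pi$ is thus a bundle of affine spaces of some dimension $c$ contained in the smooth
locus, and there $\mathcal K_F=\Lambda(-c)[-2c]$. Apply lemma \ref{lemma:support}.
\end{proof}

\section{Operations on quivers and their moduli spaces}\label{sec:operations}

\subsection{Coverings and deletion of arrows}

Let $I$ be a set of arrows of $Q$. The covering $\hat Q$ has the vertices $q_j$ for
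$q\in Q_0$, $j\in\Z$. An arrow $q\to q'$ of $Q$ gives arrows $q_j\to q'_{j+1}$ if it
lies in $I$ and arrows $q_j\to q'_j$ otherwise. Finite-dimensional representations of
$\hat Q$ are graded representations of $Q$. A weight $\theta$ of $Q$ defines the weight
$\hat\theta_{q_j}=\theta_q$. The description of fixed points in the next proof is due to
Weist \cite{We13}.

\begin{prop}\label{prop:cover}
Let $\hat d$ be a dimension vector of $\hat Q$ with finite support and
$d_q=\sum_j\hat d_{q_j}$. Let $\Theta\subset H(Q,d)$ be a nonempty finite set such that
$\hat\theta$ is generic for all $\theta\in\Theta$. Then stable representations exist for
all $\theta\in\Theta$, and
\[
\Gamma_{\hat\Theta}(\hat Q,\hat d)\preceq\Gamma_\Theta(Q,d).
\]
\end{prop}
\begin{proof}
Let $V$ be the representation of $Q$ underlying a $\hat\theta$-stable representation
over $\overline\Q$. Among the subrepresentations of $V$ of maximal weight there is a
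largest one. It is graded, so $V$ is semistable. The sum of the $\theta$-stable
subrepresentations of $V$ is graded and nonzero of weight $0$, so it equals $V$. Thus
$\End(V)$ is a graded semisimple algebra whose part of degree $0$ consists of scalars.
An action of $\G_m$ on a semisimple algebra is inner and fixes a maximal commutative
semisimple subalgebra. Hence $\End(V)=\overline\Q$ and $V$ is stable.

Let $\G_m$ act on $\M^\theta(Q,d)$ by scaling the arrows in $I$. We have obtained a
morphism from $\M^{\hat\theta}(\hat Q,\hat d)$ to the fixed locus in the stable locus.
It is injective: an isomorphism between two such representations spans a graded
$\Hom$-space, so it is homogeneous, and its degree is $0$ because both have dimension
vector $\hat d$. On tangent spaces it is the inclusion of the part of degree $0$ of
$\Ext^1(V,V)$, which is the tangent space of the fixed locus. As its source is
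projective, it is an isomorphism onto a connected component of the fixed locus.

These morphisms embed $\Gamma_{\hat\Theta}(\hat Q,\hat d)$ into $\Gamma_\Theta(Q,d)$
and identify $U_{\hat\Theta}$ with an open subset of the fixed locus of the smooth
variety $U_\Theta$. Apply proposition \ref{prop:IH}.(b).
\end{proof}

Taking $\hat d$ concentrated in degree $0$ we obtain:

\begin{cor}\label{cor:delete}
Let $Q'$ arise from $Q$ by deleting arrows and let $\Theta$ be a nonempty finite set of
generic weights of $(Q',d)$. Then $\Gamma_\Theta(Q',d)\preceq\Gamma_\Theta(Q,d)$.
\end{cor}

\subsection{Gluing of representations and contraction of arrows}

\begin{defi}
A {\it block system} for $Q$ is a sequence $E_1,\ldots,E_r$ of representations over $\Q$
such that $\End(E_i)=\Q$, $\Hom(E_i,E_j)=0$ for $i\neq j$ and $\Ext^1(E_i,E_j)=0$ for
$i\geq j$. Its quiver $Q'$ has the vertices $1,\ldots,r$ and $\dim\Ext^1(E_i,E_j)$ arrows
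from $i$ to $j$.
\end{defi}

Choose cocycles $\xi_\rho=(\xi_{\rho,\alpha}\colon E_{i,s(\alpha)}\to
E_{j,t(\alpha)})_{\alpha\in Q_1}$, indexed by the arrows $\rho\colon i\to j$ of $Q'$, that
represent a basis of $\Ext^1(E_i,E_j)$. For a representation $V$ of $Q'$ put
\[
\textstyle
F(V)_q=\bigoplus_iV_i\otimes E_{i,q},\qquad
F(V)_\alpha=\sum_i1\otimes E_{i,\alpha}+\sum_\rho V_\rho\otimes\xi_{\rho,\alpha}.
\]
The functor $F$ is exact and induces bijections on $\Hom$ and $\Ext^1$ between simple
representations. Both categories are hereditary, so by induction on the length it does
so for all representations. Hence $F$ is an equivalence onto the category of iterated
extensions of the $E_i$ (cf.\ \cite{Ri76}, \cite{DW11}). For a dimension vector $d'$ of
$Q'$ let $d=\sum_id'_i\dim E_i$.

\begin{lemma}\label{lemma:glue}
Let $\theta\in H(Q,d)$ and assume that the weight $\theta'=(\theta(E_i))_i$ of $(Q',d')$
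is generic. Assume further that
\begin{equation}\label{eq:gap}
\textstyle
\theta(U)<-\sum_jd'_j\,|\theta'_j|\qquad
\text{for all $i$ and all subrepresentations $0\neq U\subsetneq E_i$.}
\end{equation}
Then $\theta$ is generic and $F$ induces an isomorphism
$\M^{\theta'}(Q',d')\to\M^\theta(Q,d)$.
\end{lemma}
\begin{proof}
Let $V$ be $\theta'$-stable and $0\neq U\subsetneq F(V)$. A composition series of $V$
induces a filtration of $F(V)$ with $d'_i$ quotients $E_i$, and a filtration of $U$ whose
quotients are subrepresentations of these. If one of them is nonzero and proper, then
$\theta(U)<0$ by (\ref{eq:gap}). Otherwise $U=F(V')$ for some $0\neq V'\subsetneq V$, and
$\theta(U)=\theta'(V')<0$. So $F(V)$ is stable.

Thus $F$ induces an injective morphism from $\M^{\theta'}(Q',d')$ to the stable locus of
$\M^\theta(Q,d)$. Both moduli spaces are projective varieties, and their dimensions agree
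because $F$ preserves the Euler form. So all points of $\M^\theta(Q,d)$ are stable, and
the morphism is a bijection of smooth varieties in characteristic $0$, hence an
isomorphism.
\end{proof}

\begin{cor}\label{cor:glue}
Let $d'$ be indivisible and $\Theta'$ a nonempty finite set of generic weights of
$(Q',d')$. Then $d$ is indivisible and $\Gamma_{\Theta'}(Q',d')\cong\Gamma_\Theta(Q,d)$,
where $\Theta$ consists of generic weights and is the image of $\Theta'$ under an affine
map.
\end{cor}
\begin{proof}
A block system is an exceptional sequence. By \cite{Cr93} it extends to a complete
exceptional sequence $E_1,\ldots,E_r,T_1,\ldots,T_m$. The dimension vectors of this
sequence form a basis of $\Z^{Q_0}$, and for $T=\bigoplus_jT_j$ the iterated extensions of
the $E_i$ are exactly the representations $U$ with $\Hom(T,U)=\Ext^1(T,U)=0$. In
particular $d$ is indivisible.

The weight $\chi=\langle\dim T,\cdot\rangle$ vanishes on all $E_i$. For
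$0\neq U\subsetneq E_i$ we have $\Hom(T,U)=0$ and thus $\chi(U)=-\dim\Ext^1(T,U)<0$. Let
$\sigma$ be a linear section of $\theta\mapsto(\theta(E_i))_i$. For large $N$ lemma
\ref{lemma:glue} applies to all the weights $\sigma(\theta')+N\chi$ with
$\theta'\in\Theta'$. The resulting isomorphisms are induced by one functor, so they
respect the birational identifications.
\end{proof}

\begin{lemma}\label{lemma:contract}
Let $\rho$ be an arrow joining two vertices $x,q$ of dimension $1$. Assume that either
$\theta_x>0$ and $\rho$ is the only arrow starting at $x$, or $\theta_x<0$ and $\rho$ is
the only arrow ending at $x$. Then the $\theta$-(semi)stable representations are those in
which $\rho$ is invertible and which are (semi)stable as representations of the contracted
quiver $Q/\rho$, the new vertex having weight $\theta_x+\theta_q$.
\end{lemma}
\begin{proof}
By duality assume the first case. If $\rho$ acts by zero, then $V_x$ is a subrepresentation
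of positive weight. Let $\rho$ be invertible. A subrepresentation $U$ that does not come
from $Q/\rho$ has $U_x=0$ and $U_q=V_q$. Then $U\oplus V_x$ is a subrepresentation that
comes from $Q/\rho$ and has strictly larger weight.
\end{proof}

\section{Points in the plane and moduli spaces of pointed curves}\label{sec:plane}

\subsection{Morphisms from the main component}

We write $\Gamma(S_n)$ for the main component for the dimension vector $(3;1,\ldots,1)$ and
normalise weights by $\theta_p=-1$. A general point of $\Gamma(S_n)$ is a configuration of
$n$ points in $\P^2$ up to projective equivalence.

\begin{lemma}\label{lemma:maps}
The following rational maps on $\Gamma(S_n)$ are morphisms.
\begin{enumerate}[\rm(i)]
\item The map to $(\P^2)^{n-4}$ that moves four chosen points to a standard frame.
\item The map to $\overline{M}_{0,J}$ given by projection from the point with index $e$,
where $e\notin J$ and $|J|\geq3$. In particular, all cross-ratios of four points seen from a
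fifth are morphisms to $\P^1$.
\item The map $(x_{j_0}-x_o:\ldots:x_{j_k}-x_o)$ to $\P^k$, where
$e,\infty,o,j_0,\ldots,j_k$ are distinct indices and $x$ is an affine coordinate on the
pencil of lines through the point $e$ with pole at the line through the point $\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use remark \ref{rem:Gamma}.(2), and $\varepsilon>0$ is small.

(i) Give the four points the weight $\frac34(1-\varepsilon)$ and distribute $3\varepsilon$
equally over the others. A representation is semistable if and only if all $n$ vectors are
nonzero and the four points are in general position. The moduli space is $(\P^2)^{n-4}$.

(ii) Let $Q_J$ be the quiver of $|J|$ vectors in a space of dimension $2$, and let $w$ be a
generic weight of $Q_J$ with $\sum_{j\in J}w_j=2$. Put $\theta_e=1$, $\theta_j=w_j$ for
$j\in J$ and $\theta_i=0$ for the other points. General configurations are
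$\theta$-semistable. In any $\theta$-semistable representation the vector with index $e$ is
nonzero and generates a subrepresentation of weight $0$. Dividing by it gives a
$w$-semistable representation of $Q_J$. So we have morphisms $\Gamma(S_n)\to\M^w(Q_J)$ for
all $w$, compatible on a dense open subset and hence everywhere. Their limit is a morphism
to $\varprojlim_w\M^w(Q_J)$, which is $\overline{M}_{0,J}$ by \cite{BH21}.

(iii) This is the morphism to $\M^w(Q_J)\cong\P^k$ for $J=\{\infty,o,j_0,\ldots,j_k\}$, where
$w_\infty=1-\varepsilon$ and the other weights are equal.
\end{proof}

\subsection{Arbitrary varieties and fixed loci}

\begin{thm}\label{thm:plane}
For every projective variety $Y$ we have $Y\preceq\Gamma(S_N)$ for all large $N$.
\end{thm}
\begin{proof}
{\it Equations.} Embed $Y$ in $\P^k$, $k\geq1$, such that it lies in no coordinate
hyperplane. Let $r$ be its codimension and choose $g_1,\ldots,g_r\in\Z[z_1,\ldots,z_k]$ that
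generate the ideal of $Y$ at its generic point. Write each of them as a difference of two
nonzero polynomials with nonnegative coefficients. Starting from $z_0=1,z_1,\ldots,z_k$,
compute these $2r$ polynomials by introducing further variables $z_l$ one at a time by rules
\[
z_l=z_iz_j\quad(1\leq i\leq k,\ j<l)\qquad\text{or}\qquad z_l=z_i+z_j\quad(i,j<l).
\]
The equations $g_1=\ldots=g_r=0$ then take the form $z_i=z_j$ with $i\neq j$.

{\it Collinearities.} In the plane with affine coordinates $x,y$ fix the frame consisting of
$O=(0,0)$, $P_0=(1,1)$ and the points $A,B$ at infinity of the vertical and the horizontal
lines. Consider the following variable points: a point $P_l$ for each variable with $l\geq1$,
two points $T_l,T'_l$ for each $l>k$, and three points $C,D,D'$. With $n$ points in total they
are parametrised by $(\P^2)^{n-4}$. We require the following triples to be collinear:
\[
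\begin{array}{ll}
(A,B,C),\ (O,P_0,C),\ (C,O,P_l)&\text{for all $l\geq1$},\\[1mm]
(A,P_0,T_l),\ (B,P_j,T_l),\ (A,P_i,T'_l),\ (B,P_l,T'_l),\ (O,T_l,T'_l)&\text{for $z_l=z_iz_j$},\\[1mm]
(A,P_l,T_l),\ (B,P_i,T_l),\ (A,P_j,T'_l),\ (B,O,T'_l),\ (C,T_l,T'_l)&\text{for $z_l=z_i+z_j$},\\[1mm]
(A,P_i,P_j)&\text{for $z_i=z_j$}.
\end{array}
\]
Work in the open subset where all $P_l,T_l,T'_l$ are affine points. The first row says that $C$
is the point at infinity of the diagonal and that $P_l=(z_l,z_l)$ for some $z_l$. The second
row says $T_l=(1,z_j)$, $T'_l=(z_i,z_l)$ and $z_l=z_iz_j$. The third row says $T_l=(z_l,z_i)$,
$T'_l=(z_j,0)$ and $z_l=z_i+z_j$. Each equation in these three rows eliminates one coordinate,
and the last row consists of the equations $g_1,\ldots,g_r$. So the collinearities define the
scheme $\{g_1=\ldots=g_r=0\}\times(\P^2)^2$, the last factor parametrising $D,D'$. Let $\eta$ be
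the generic point of its component over $Y$. The determinants $[e\,i\,j]$ of the $m$ listed
triples $\tau=(e,i,j)$ form a regular system of parameters of $(\P^2)^{n-4}$ at $\eta$.

At $\eta$ the first point of each triple differs from the other two. For $(O,T_l,T'_l)$ this
holds because $z_i\neq0$ at $\eta$. As $D,D'$ are general at $\eta$, the cross-ratio
\[
f_\tau=\frac{[e\,i\,j]\,[e\,D\,D']}{[e\,D\,j]\,[e\,i\,D']}
\]
is a unit multiple of $[e\,i\,j]$ at $\eta$. Choose an open neighbourhood $U$ of $\eta$ on
which $\varphi=(1:x(P_1):\ldots:x(P_k))$ is regular, $f=(f_\tau)_\tau\colon U\to\A^m$ is a smooth
morphism and $f^{-1}(0)$ is irreducible. Then $\varphi(f^{-1}(0))$ is dense in $Y$.

{\it The torus action.} Add one more point $X_\tau$ for each triple and put
\[
u_\tau=\frac{[e\,i\,X_\tau]\,[e\,D\,D']}{[e\,D\,X_\tau]\,[e\,i\,D']},\qquad
v_\tau=\frac{[e\,i\,j]\,[e\,D\,X_\tau]}{[e\,D\,j]\,[e\,i\,X_\tau]}.
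\]
These are cross-ratios of four points seen from $e$, and $u_\tau v_\tau=f_\tau$. For
$N\geq n+m$ lemma \ref{lemma:maps} shows that the first $n$ points, $\varphi$ and the pairs
$(u_\tau,v_\tau)$ define a morphism
\[
\Gamma(S_N)\;\to\;(\P^2)^{n-4}\times\P^k\times(\P^1\times\P^1)^m.
\]
Let $W$ be its image. The $u_\tau$ are algebraically independent over the function field of
$U$. So $W$ is the closure of the variety
\[
W^\circ=\{u_\tau v_\tau=f_\tau\ \text{for all $\tau$}\}\subseteq U\times\A^{2m},
\]
embedded by means of the graph of $\varphi$. Here $W^\circ$ is smooth because it is smooth over
$\A^{2m}$, and it is irreducible because it is flat over $U$ with irreducible generic fibre.

The action $(u_\tau,v_\tau)\mapsto(\lambda u_\tau,\lambda^{-1}v_\tau)$ of $\G_m$ preserves $W$
and its open subset $W^\circ$. The fixed locus in $W^\circ$ is given by $u=v=0$, so it is
$f^{-1}(0)$. Its closure $Z$ maps onto $Y\subseteq\P^k$. By proposition \ref{prop:IH}
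\[
Y\preceq Z\preceq W\preceq\Gamma(S_N).\qedhere
\]
\end{proof}

\section{Inverse limits for wild quivers}\label{sec:wild}

\subsection{Weights on a line}

Up to scaling, the weights of a quiver with three vertices form a line. So we first replace the
whole chamber structure of $S_n$ by one line of weights of a larger quiver.

\begin{prop}\label{prop:line}
Let $n\geq4$ and let $s$ be the number of chambers of $S_n$. There are a quiver $P$, a dimension
vector $g$ with positive entries, one of them equal to $1$, and a nonempty open cone
$\Omega\subseteq H(P,g)\times H(P,g)$ with the following property. For $(x,y)\in\Omega$ the
weights in $\Theta=\{x+ty\mid t=1,\ldots,s\}$ are generic and coprime to $g$, and
$\Gamma(S_n)\preceq\Gamma_\Theta(P,g)$.
\end{prop}
\begin{proof}
Choose normalised weights $w^1,\ldots,w^s$, one in each chamber. Determine vectors
$v^1,\ldots,v^{s-1}$ recursively such that
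\[
\textstyle
w(t)=w^1+\sum_k\max(t-k-\tfrac12,0)\,v^k
\]
satisfies $w(t)=w^t$ for $t=1,\ldots,s$. Each $v^k$ is supported on the vertices $q_i$ and has
sum $0$, so it is a nonnegative combination of vectors $e_{q_i}-e_{q_j}$. We can therefore write
\[
\textstyle
w(t)=w^1+\sum_\nu\max(\lambda_\nu(t),0)\,(e_{q_{i(\nu)}}-e_{q_{j(\nu)}})
\]
with finitely many affine functions $\lambda_\nu$ that do not vanish at integers.

Let $P$ arise from $S_n$ by adding, for each $\nu$, two vertices $u_\nu,v_\nu$ of dimension $1$
and three arrows
\[
q_{j(\nu)}\longleftarrow u_\nu\longrightarrow v_\nu\longrightarrow q_{i(\nu)}.
\]
This quiver is acyclic. Choose $\kappa>|\lambda_\nu(t)|$ for all $\nu$ and $t=1,\ldots,s$ and put
\[
\textstyle
\theta(t)=w^1+\sum_\nu\big(\lambda_\nu(t)(e_{v_\nu}-e_{u_\nu})
+\kappa\,(e_{u_\nu}-e_{q_{j(\nu)}})\big).
\]
This is an affine function of $t$ with values in $H(P,g)$.

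Let $P'$ be the quiver in which each path $u_\nu\to v_\nu\to q_{i(\nu)}$ is replaced by one arrow.
For $t=1,\ldots,s$ apply lemma \ref{lemma:contract} at $v_\nu$, contracting the second arrow of
the path if $\lambda_\nu(t)>0$ and the first if $\lambda_\nu(t)<0$. This identifies
$\M^{\theta(t)}(P)$ with $\M^{\theta'(t)}(P')$, where
\[
\textstyle
\theta'(t)=w^1+\sum_\nu\big(\max(\lambda_\nu(t),0)(e_{q_{i(\nu)}}-e_{u_\nu})
+\kappa\,(e_{u_\nu}-e_{q_{j(\nu)}})\big).
\]
For either sign the isomorphism is given by composing the two arrows. So these isomorphisms
respect the birational identifications for different $t$.

Let $P''$ arise from $P'$ by deleting the arrows $u_\nu\to q_{i(\nu)}$. Since
$\theta'(t)_{u_\nu}>0$, lemma \ref{lemma:contract} applied at the vertices $u_\nu$ shows that
$\theta'(t)$ is generic for $P''$ and that $\M^{\theta'(t)}(P'')\cong\M^{w(t)}(S_n)$. By
corollary \ref{cor:delete}
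\[
\Gamma(S_n)\cong\Gamma_{\{\theta'(t)\}}(P'')\preceq\Gamma_{\{\theta'(t)\}}(P')
\cong\Gamma_{\{\theta(t)\}}(P).
\]
If we perturb the affine function $\theta$ slightly, the signs used above are unchanged and the
resulting weights of $S_n$ stay in their chambers. Scaling $\theta$ by a positive number has no
effect. Finally, as $g$ is indivisible, being coprime to $g$ is an open and dense condition.
\end{proof}

\subsection{The quiver $K$}

Let $\hat K$ be the covering of $K$ defined by one of the two arrows $a\to b$. It has the arrows
\[
b_j\longleftarrow a_j\longrightarrow b_{j+1},\qquad c_j\longrightarrow b_j\qquad(j\in\Z).
\]
So $\hat K$ is an infinite zigzag with a leaf $c_j$ attached to each sink. A weight coming from
$K$ takes only three values on $\hat K$. We will obtain arbitrary weights as total weights of long
pieces of $\hat K$, by adjusting their lengths and their numbers of leaves.

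\begin{prop}\label{prop:K}
For every $n\geq4$ there are an indivisible Schur root $d$ of $K$ with $0<d_c<d_b$ and a finite set
$\Theta$ of generic weights on an affine line such that $\Gamma(S_n)\preceq\Gamma_\Theta(K,d)$.
\end{prop}
\begin{proof}
Let $P,g,\Omega,s$ be as in proposition \ref{prop:line}. Number the vertices of $P$ by
$1,\ldots,r$ such that $i<i'$ for all arrows $i\to i'$, and let $|g|=\sum_ig_i$. Take a large
multiple of an integral point of $\Omega$ and add to its first component a basis vector $e_i$ with
$g_i=1$. This gives $x,y\in\Z^r$ with
\[
\textstyle
\sum_ig_ix_i=1,\qquad\sum_ig_iy_i=0,\qquad
\big(x-\tfrac1{|g|}(1,\ldots,1),\,y\big)\in\Omega.
\]
Put $w_i(t)=x_i+ty_i-\frac1{|g|}$. Throughout, $t$ runs through $1,\ldots,s$.

{\it The blocks.} Choose an integer $h$ with
\begin{equation}\label{eq:h}
\textstyle
h-t>2\sum_ig_i\,|w_i(t)|\qquad\text{for all $t$.}
\end{equation}
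For integers $N$ and $M$ define
\[
z_i=N+x_i+(h+1)y_i,\qquad k_i=M+x_i+hy_i,
\]
\[
l_1=0,\qquad l_{i+1}=l_i+z_i+1,\qquad m_i=l_i+k_i-1.
\]
Take $N$ so large that every $z_i$ exceeds the number of arrows of $P$ and that $m_1<\ldots<m_r$.
These conditions do not involve $M$. Then take $M$ so large that $m_1>l_r+z_r$.

Let $E_i$ be the representation of $\hat K$ with the space $\Q$ at the vertices
\[
b_j\ \ (l_i\leq j\leq m_i),\qquad a_j\ \ (l_i\leq j<m_i),\qquad
c_j\ \ (j=l_i\ \text{ or }\ l_i+z_i<j\leq m_i),
\]
with identity maps between them, and with zero elsewhere. Its support is a tree with $k_i$ sinks,
of which $z_i$ have no leaf. The first and the last sink do have a leaf. In particular
$\End(E_i)=\Q$ and $\langle\dim E_i,\dim E_i\rangle=1$, so $\Ext^1(E_i,E_i)=0$.

{\it The weights.} Define a weight $\theta=\theta(t)$ of $K$, affine in $t$, by
\[
\theta_c=h-t,\qquad\theta_a=M+(M-N)(h-t)+\tfrac1{|g|},\qquad\theta_b=1-\theta_a.
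\]
As $E_i$ has $k_i-z_i=M-N-y_i$ leaves, we get
\[
\hat\theta(E_i)=k_i-\theta_a+(M-N-y_i)(h-t)=w_i(t).
\]
Remove an arrow from the support of $E_i$ and consider the component containing its source. This
component is a single leaf, or it consists of equally many vertices $a_j$ and $b_j$ together with
some leaves, among them $c_{l_i}$ or $c_{m_i}$. Since $\theta_a+\theta_b=1$, its weight is at least
$h-t$. The support of a connected subrepresentation $0\neq U\subsetneq E_i$ is obtained by removing
one or more disjoint components of this kind. Hence $\hat\theta(U)\leq w_i(t)-(h-t)$. Any
subrepresentation is a direct sum of connected ones, so by (\ref{eq:h})
\begin{equation}\label{eq:gapK}
\textstyle
\hat\theta(U)<-\sum_jg_j\,|w_j(t)|\qquad\text{for all $0\neq U\subsetneq E_i$.}
\end{equation}

{\it Homomorphisms and extensions.} For $i\neq i'$ neither of the supports of $E_i,E_{i'}$ contains
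the other. A nonzero homomorphism $E_i\to E_{i'}$ would therefore have a nonzero proper kernel and a
nonzero proper image. Their weights add up to $w_i(t)$, which contradicts (\ref{eq:gapK}). So
$\Hom(E_i,E_{i'})=0$.

Let $i<i'$ and let $\mu=m_i-l_{i'}+1$ be the number of common sinks. The two supports have $2\mu-1$
vertices of the zigzag in common. There are also $2\mu-1$ arrows of the zigzag from the first support
to the second, and $2\mu-1$ from the second to the first. So only the leaves contribute to the Euler
form. For dimension vectors $e,e'$ their contribution is $\sum_je_{c_j}(e'_{c_j}-e'_{b_j})$. The
$z_{i'}$ leaves missing in $E_{i'}$ all belong to $E_i$, whereas the leaves missing in $E_i$ have
index less than $l_{i'}$. Hence
\[
\dim\Ext^1(E_i,E_{i'})=z_{i'},\qquad\Ext^1(E_{i'},E_i)=0.
\]
Thus $E_1,\ldots,E_r$ is a block system for a finite full subquiver of $\hat K$, and $P$ arises from
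its quiver $Q'$ by deleting arrows.

{\it Conclusion.} Let $\hat d=\sum_ig_i\dim E_i$, let $d$ be the corresponding dimension vector of $K$
and $\Theta=\{\theta(t)\}$. The weights $w(t)$ are coprime to $g$ and generic for $P$, so they are
generic for $Q'$. By proposition \ref{prop:line}, corollary \ref{cor:delete}, lemma \ref{lemma:glue}
with (\ref{eq:gapK}), and proposition \ref{prop:cover} we have
\[
\Gamma(S_n)\preceq\Gamma_{\{w(t)\}}(P,g)\preceq\Gamma_{\{w(t)\}}(Q',g)
\cong\Gamma_{\hat\Theta}(\hat K,\hat d)\preceq\Gamma_\Theta(K,d),
\]
and $d$ is a Schur root. It is indivisible because $d_b-d_a=|g|$ and $d_b=M|g|+1$, and $0<d_c<d_b$ by
construction. By remark \ref{rem:Gamma}.(3) we can translate $\Theta$ to a set of generic weights.
\end{proof}

\subsection{Arbitrary wild quivers}

\begin{thm}\label{thm:wild}
Let $Q$ be a wild quiver with at least three vertices and $Y$ a projective variety. There are an
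indivisible Schur root $d$ and a finite set $\Theta$ of generic weights on an affine line such that
\[
Y\preceq\Gamma_\Theta(Q,d).
\]
Consequently $Y\preceq X$, with the same twist, for $X=\Gamma(Q,d)$ and for every other projective
variety $X$ that maps onto $\Gamma_\Theta(Q,d)$.
\end{thm}
\begin{proof}
The second statement follows from the first by proposition \ref{prop:IH}.(a). Call a quiver universal
if the first statement holds for all $Y$. By theorem \ref{thm:plane} and proposition \ref{prop:K} the
quiver $K$ is universal. A quiver is universal if its opposite is (dualise representations), if a
subquiver is (extend by zero and use corollary \ref{cor:delete} and remark \ref{rem:Gamma}.(3)), or if
the quiver of one of its block systems is (corollary \ref{cor:glue}).

The quiver $K'\colon a\rightrightarrows b\to c$ is universal as well. Indeed, for $d$ and
$\theta\in\Theta$ as in proposition \ref{prop:K} we have $\theta_c>0$, and $V_c\to V_b$ is injective in
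every semistable representation. Replace this map by its cokernel and $\theta$ by
$(\theta_a,\theta_b+\theta_c,-\theta_c)$. For given subspaces $U_a,U_b$ compatible with the two arrows,
the maximal weight of a subrepresentation is on both sides
\[
\theta_a\dim U_a+\theta_b\dim U_b+\theta_c\dim(U_b\cap V_c).
\]
So this reflection functor identifies the moduli spaces for all $\theta\in\Theta$, and the new dimension
vector $(d_a,d_b,d_b-d_c)$ is indivisible.

If $Q$ has two parallel arrows, then it contains $K$, $K'$ or one of their opposites, and we are done.
Assume now that the underlying graph of $Q$ is simple. It properly contains a Euclidean graph, and we can
choose one that misses a vertex of $Q$. This is clear for a tree, and otherwise we take a shortest cycle.
Passing to a subquiver and possibly to the opposite, we can assume that $Q$ consists of a Euclidean quiver
$\Delta$ with at least three vertices, a further vertex $x$ and one arrow $x\to q$ to a vertex of $\Delta$.

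We use the standard description of the representations of $\Delta$ and of the Auslander-Reiten translation
$\tau$, see \cite{DR76}. There are three distinct simple representations of $\Delta$: a projective one, an
injective one and a third one $S'$. If $S'$ is not preinjective, let $S$ be the projective one and put
$E=\tau^{-k}S$, $E'=\tau^{-k}S'$. Otherwise let $S$ be the injective one and put $E=\tau^kS$, $E'=\tau^kS'$.
In both cases the groups $\Hom$ and $\Ext^1$ among $E,E'$ agree with those among $S,S'$. As $k\to\infty$
the dimension of $E_q$ tends to infinity. The same holds for $E'_q$ unless $S'$ is regular, and then the
dimension vectors in the $\tau$-orbit of $S'$ add up to a positive multiple of the null root. So we can
choose $k$ such that $\dim E_q\geq2$ and $\dim E'_q\geq1$.

The simple representation $S_x$ is injective, and $\Ext^1(S_x,V)\cong V_q$ for representations $V$ of
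$\Delta$. Hence $S_x,E,E'$ in a suitable order form a block system for $Q$. Its quiver has at least two
arrows from $S_x$ to $E$ and at least one from $S_x$ to $E'$, so it contains the opposite of $K$.
\end{proof}

\begin{cor}\label{cor:bad}
Let $Q$ be a wild quiver with at least three vertices and $\Sigma$ a finite set of primes. There is an
indivisible Schur root $d$ such that every smooth projective variety $X$ that maps onto $\Gamma(Q,d)$ has
the following properties.\\
{\rm(a)} $X$ does not have potentially good reduction at any prime in $\Sigma$.\\
{\rm(b)} $X$ has nonzero cohomology in odd degree. In particular, $X_\C$ has neither an affine paving nor a
full exceptional collection.
\end{cor}
\begin{proof}
Apply theorem \ref{thm:wild} to an elliptic curve $Y$ whose $j$-invariant is not integral at any
$p\in\Sigma$. Then $H^1(Y)(-c)$ is a subquotient of $H^{2c+1}(X)$, which gives (b). For $\ell\neq p$ the
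inertia group at $p$ acts on this subquotient with infinite image. Now (a) follows from smooth and proper
base change.
\end{proof}

\begin{thm}\label{thm:dichotomy}
For a connected quiver $Q$ the following are equivalent, where $d$ runs through the indivisible Schur roots.
\begin{enumerate}[\rm(a)]
\item $Q$ is Dynkin, is Euclidean or has two vertices.
\item Every $L(Q,d)$ is smooth over $\Z$.
\item Every $\Gamma(Q,d)$ is an image of the generic fibre of a smooth projective $\Z$-scheme.
\item Every Hodge structure $\IH^k(\Gamma(Q,d))$ is a direct sum of Tate structures.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (a). By proposition \ref{prop:tame} the limit is a fine moduli space $\M^\theta(Q,d)$. It is smooth
and projective over $\Z$ and its cohomology is spanned by algebraic classes \cite{KW95}, so (b) and (d) hold.
If (b) holds, then $\Gamma(Q,d)$ is the generic fibre of a connected component of $L(Q,d)$, which gives (c).
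If (a) fails, then $Q$ is wild with at least three vertices. In this case (c) fails by corollary
\ref{cor:bad}.(a), and (d) fails by theorem \ref{thm:wild} applied to an elliptic curve.
\end{proof}

\end{document}
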